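\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Map}{Map}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\Ga}{\mathfrak{a}}
\newcommand{\Gb}{\mathfrak{b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ssm}{\smallsetminus}

\begin{document}

\title{Universality of Hyperbolic Big Mapping Class Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
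We prove that every non-trivially hyperbolic mapping class group of a stable surface contains a quasi-isometric copy of every separable hyperbolic geodesic space, with exactly one exception: the mapping class group of the plane minus a Cantor set.
\end{abstract}

\section{Introduction}

Let $\Sigma$ be a connected orientable surface of infinite type with stable end space. Assume that its mapping class group $\Map(\Sigma)$ is generated by a coarsely bounded set, or \emph{CB-generated}, so that it has a well-defined quasi-isometry type \cite{MR,Ros}. The group is \emph{non-trivially hyperbolic} if it is Gromov hyperbolic and unbounded. Bar-Natan--Verberne \cite{BV} showed that this happens exactly for three families of surfaces: brooms, brushes and tripods. The simplest of these is the plane minus a Cantor set, which we denote by $\Sigma_0$.

Call a metric space \emph{universal} if every separable Gromov hyperbolic geodesic space embeds in it quasi-isometrically. Our main result is the following.

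\begin{theorem}\label{thm:main}
Let $\Sigma$ be stable, and let $\Map(\Sigma)$ be CB-generated and non-trivially hyperbolic. Then $\Map(\Sigma)$ is universal if and only if $\Sigma$ is not homeomorphic to $\Sigma_0$. Moreover, no universal space embeds coarsely in $\Map(\Sigma_0)$.
\end{theorem}

\begin{corollary}\label{cor:main}
Among stable surfaces whose mapping class groups are CB-generated and unbounded, the following hold.
\begin{enumerate}
\item The hyperbolic groups form exactly two classes under mutual quasi-isometric embedding. One class consists of $\Map(\Sigma_0)$ alone, and it embeds in every member of the other.
\item If $\Map(\Sigma)$ embeds quasi-isometrically in $\Map(\Sigma_0)$, then $\Sigma$ is homeomorphic to $\Sigma_0$. In particular, $\Sigma_0$ is determined by the quasi-isometry type of its mapping class group.
\item If $\Map(\Sigma)$ is hyperbolic and $\Sigma\not\cong\Sigma_0$, then every separable metric space embeds coarsely in $\Map(\Sigma)$. Hence $\Map(\Sigma)$ embeds coarsely in no reflexive Banach space.
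\end{enumerate}
\end{corollary}

Figure~\ref{fig:chart} shows how the cases divide.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[font=\small,
 box/.style={draw,rounded corners,align=center,inner sep=5pt},
 lbl/.style={font=\scriptsize,fill=white,inner sep=1.5pt}]
\node[box] (top) at (0,0) {$\Sigma$ is a broom, brush or tripod};
\node[box] (a) at (-4.8,-2) {not universal\\ (Section~\ref{sec:loop})};
\node[box] (b) at (0,-2) {universal\\ (Section~\ref{sec:planar})};
\node[box] (c) at (4.8,-2) {universal\\ (Sections~\ref{sec:polygons} and \ref{sec:genus})};
\draw[->] (top) -- node[lbl] {$\Sigma\cong\Sigma_0$} (a);
\draw[->] (top) -- node[lbl] {genus $0$, $\Sigma\not\cong\Sigma_0$} (b);
\draw[->] (top) -- node[lbl] {infinite genus} (c);
\end{tikzpicture}
\caption{The non-trivially hyperbolic groups $\Map(\Sigma)$, for $\Sigma$ stable.}
\label{fig:chart}
\end{figure}

Part (a) of Problem 2.46 in \cite{BKR} asks which big mapping class groups are hyperbolic, and is answered for stable surfaces in \cite{BV}. Part (b) concerns the quasi-isometry classification. Theorem~\ref{thm:main} classifies the hyperbolic groups up to quasi-isometric embedding, and shows that they are not all quasi-isometric. It does not decide whether the universal ones are quasi-isometric to one another.

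\subsection{Prior results}
Mann--Rafi \cite{MR} determined, for tame surfaces, when $\Map(\Sigma)$ is CB-generated and when it is bounded. Bavard \cite{Bav} proved that the loop graph of $\Sigma_0$ is unbounded and hyperbolic, and Schaffer-Cohen \cite{SC} proved that it is quasi-isometric to $\Map(\Sigma_0)$. The invariants studied since then include asymptotic dimension \cite{GRV,KS}, coarse rank and divergence \cite{BNQR,BV}; see \cite{DHL} for a recent account. These results do not distinguish any two non-trivially hyperbolic groups. All such groups have coarse rank one and, by Kopreski--Shaji \cite{KS}, infinite asymptotic dimension.

The closest precedent for our embeddings is the theorem of Leininger--Schleimer \cite{LS} that each $\HH^n$ embeds quasi-isometrically in some curve complex. From them we take the idea of moving marked points along the leaves of a foliation. Our universal model combines the cone of Bonk--Schramm \cite{BS} with Aharoni's theorem \cite{Aha} that $c_0$ contains a bi-Lipschitz copy of every separable metric space. In infinite genus, we bound distances by forcing a curve to follow a prescribed path, as Bavard does for rays in \cite{Bav}.

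The obstruction for $\Sigma_0$ is Kalton's concentration property for interlacing graphs \cite{Kal}, which he introduced to show that $c_0$ embeds coarsely in no reflexive space. We establish it for the loop graph using the unicorn arcs of Hensel--Przytycki--Webb \cite{HPW} and limits of geodesic rays, as studied by Bavard--Walker \cite{BW}.

\subsection{Overview}
For $\Sigma_0$, we replace each loop by an initial segment, in such a way that nearby loops get segments that do not cross. The Jordan curve theorem forbids one crossing pattern among four segments. Together with Ramsey's theorem, this forces every Lipschitz image of an interlacing graph to concentrate.

Every other surface in the three families has room to spare. In genus zero there are infinitely many non-maximal ends that can be moved at once at bounded cost, and each of them supplies a map to $\HH^2$. In infinite genus there may be no planar end to move, so we use a second construction. We build paths that encircle the ends in nested polygons, and use handles to let these paths avoid one another. The point is to choose the polygons so that the sides of nearby ones never cross.

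\subsection{Outline of paper}
Section~\ref{sec:background} collects what we need from \cite{BV} and describes the model space. Section~\ref{sec:loop} proves concentration in the loop graph. Section~\ref{sec:planar} proves universality in genus zero. Section~\ref{sec:polygons} constructs the polygons, and Section~\ref{sec:genus} uses them to prove universality in infinite genus. Section~\ref{sec:proof} assembles the main theorem.

\section{Brooms, brushes, tripods, and a universal cone}\label{sec:background}

In this section we describe the three families of surfaces in a common notation, and reduce universality to the embedding of a single space.

\subsection{The three families}
We refer to \cite{MR,BV} for stability and for the partial order on ends. Brooms, brushes and tripods are stable, have CB-generated mapping class groups, and have no \emph{essential shift}, that is, no shift map generating an unbounded subgroup. Each has genus zero, or else has all of its maximal ends accumulated by genus. In each case we single out an end $\Ga$ and a closed set $X$ of ends.
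\begin{itemize}
\item In a \emph{broom}, the maximal ends are one end $\Ga$ and a Cantor set $X$. Every other class of ends accumulates at all of them.
\item A \emph{brush} has two maximal ends $\Ga$ and $\Gb$. Every class accumulating at $\Ga$ accumulates at $\Gb$, and exactly one class accumulates at $\Gb$ but not at $\Ga$. This class together with $\Gb$ is a Cantor set $X$ \cite[Section 2.3]{BV}.
\item A \emph{tripod} has three maximal ends, all equivalent. One is $\Ga$, and the other two form $X$.
\end{itemize}

\begin{lemma}\label{lem:room}
Let $\Sigma\not\cong\Sigma_0$ be a broom, brush or tripod. If $\Sigma$ has genus zero, then some end outside $\{\Ga\}\cup X$ is not isolated. If $\Sigma$ has infinite genus, then it has at least three non-planar ends.
\end{lemma}

\begin{proof}
Suppose that the genus is zero. If there were no ends outside $\{\Ga\}\cup X$, then a broom would be $\Sigma_0$, a tripod would have finite type, and in a brush all points of $X$ would be equivalent to $\Gb$. So such ends exist. If they were all punctures, they would accumulate at $\Ga$ and at $X$. Counting the punctures carried across a curve that separates $\Ga$ from $X$ would then define a continuous homomorphism to $\ZZ$ on the stabilizer of $\Ga$, which is open and of finite index. It is nonzero on a shift of punctures, so that shift would be essential. In infinite genus, the same count with handles rules out exactly two non-planar ends.
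\end{proof}

\subsection{The nondisplaceable pants graph}
The \emph{sides} of a pair of pants are its complementary components. A \emph{line} is a properly embedded copy of $\RR$, up to proper isotopy. A line is \emph{adapted} to a pair of pants $Q$ if it runs from $\Ga$ to a point of $X$ and crosses $\partial Q$ exactly twice.

We will fix disjoint curves $\alpha$ and $\beta$ bounding disjoint subsurfaces $S_\alpha$ and $S_\beta$. Here $S_\alpha$ contains $\Ga$ and misses $X$, while $S_\beta$ contains a nonempty proper part of $X$, including $\Gb$ in the case of a brush. We require the region between them to have genus zero or infinity. For a simple arc $x$ from $\alpha$ to $\beta$ in that region, let $P_x$ be a regular neighborhood of $\alpha\cup x\cup\beta$.

\begin{theorem}[Bar-Natan--Verberne \cite{BV}]\label{thm:BV}
If $\Sigma$ is stable and $\Map(\Sigma)$ is CB-generated, then $\Map(\Sigma)$ is non-trivially hyperbolic exactly when $\Sigma$ is a broom, brush or tripod. For such a surface the following hold.
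\begin{enumerate}
\item A pair of pants is nondisplaceable if and only if it has three sides, one containing $\Ga$ and missing $X$, and the other two meeting $X$.
\item Let $\calP(\Sigma)$ be the graph of nondisplaceable pants whose sides have genus zero or infinity, with an edge when the boundaries meet in two points. Then $\Map(\Sigma)$ is quasi-isometric to $\calP(\Sigma)$.
\item Any two adjacent vertices of $\calP(\Sigma)$ have a common adapted line.
\item If $x$ and $y$ are disjoint arcs from $\alpha$ to $\beta$, then $d(P_x,P_y)\le4$.
\end{enumerate}
\end{theorem}

The first assertion is Theorem 1.1 with Proposition 6.7 of \cite{BV}. The four items are, in order, Lemma 3.3, Proposition 6.6, Lemma 5.4 and Lemma 5.5 there. By (4) and surgery, arcs that meet $k$ times satisfy $d(P_x,P_y)\le4(k+1)$.

\subsection{The cone}
Let $\calB$ be the set of finitely supported sequences in $[0,1]$, with the sup norm. Let $\calH=\calB\times[0,\infty)$, with the cone metric of \cite{BS}:
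\[
\rho\big((u,t),(u',t')\big)=t+t'+2\log\big(\|u-u'\|+e^{-\min(t,t')}\big).
\]

\begin{lemma}\label{lem:cone}
The space $\calH$ is universal.
\end{lemma}

\begin{proof}
Take a countable coarsely dense subset $Y$ of a separable hyperbolic geodesic space, and a base point. For small $\eps>0$, the function $e^{-\eps(x|y)}$ on pairs of distinct points of $Y$ is comparable to a metric, by the usual chain construction \cite[Chapter 7]{GH}. This metric is bounded, so by \cite{Aha} there is a bi-Lipschitz map $u$ from $Y$ to the sequences in $c_0$ with entries in $[0,1]$. Deleting small entries, move $u(x)$ by at most $e^{-\eps|x|}$ into $\calB$, and send $x$ to $(u(x),\eps|x|)$. Since $(x|y)\le\min(|x|,|y|)$, the distance between the images of $x$ and $y$ is
\[
\eps|x|+\eps|y|-2\eps(x|y)+O(1)=\eps\, d(x,y)+O(1).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:criterion}
Let $Y$ be a metric space, and let $f\colon\calB\times\{1,2,\dots\}\to Y$. Suppose that there are $\lambda,C>1$ such that
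\begin{enumerate}
\item[(a)] $d(f(u,n),f(u,n+1))\le C$;
\item[(b)] $d(f(u,n),f(u',n))\le C$ whenever $\|u-u'\|\le\lambda^{-n}/C$;
\item[(c)] $\rho\big((u,n\log\lambda),(u',n'\log\lambda)\big)\le C\,d(f(u,n),f(u',n'))+C$.
\end{enumerate}
Then $Y$ is universal.
\end{lemma}

\begin{proof}
Let $m\le\min(n,n')$ be the largest positive integer with $\|u-u'\|\le\lambda^{-m}$, or $m=1$ if there is none. Go from $(u,n)$ to $(u,m)$, then along a straight segment to $(u',m)$, and then to $(u',n')$. This takes $n+n'-2m+O(1)$ steps of the kinds (a) and (b), while the left side of (c) is at least $(n+n'-2m-2)\log\lambda$. So $f$ induces a quasi-isometric embedding of $\calH$.
\end{proof}

\section{Concentration in the loop graph}\label{sec:loop}

In this section we show that $c_0$ does not embed coarsely in $\Map(\Sigma_0)$.

\subsection{The concentration theorem}
Regard $\Sigma_0$ as a sphere minus a Cantor set and a point $\infty$. Fix a complete hyperbolic metric of the first kind, so that $\infty$ is a cusp. A \emph{loop} is a simple geodesic with both ends at $\infty$. The \emph{loop graph} $\calL$ has the loops as vertices, with edges for disjointness. It is quasi-isometric to $\Map(\Sigma_0)$ by \cite{SC}.

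For an infinite $M\subset\NN$, let $[M]^k$ be the set of its $k$-element subsets. For finite sets we write $m<n$ if $\max m<\min n$. We call $m$ and $n$ \emph{adjacent} if, for every $t$, the sizes of $m\cap[1,t]$ and $n\cap[1,t]$ differ by at most one.

\begin{theorem}\label{thm:concentration}
For every $C$ there is a $C'$ with the following property. Let $k\ge1$, and let $f\colon[\NN]^k\to\calL$ send adjacent sets to loops at distance at most $C$. Then $f([M]^k)$ has diameter at most $C'$ for some infinite $M\subset\NN$.
\end{theorem}

\begin{corollary}\label{cor:c0}
The space $c_0$ does not embed coarsely in $\Map(\Sigma_0)$.
\end{corollary}

\begin{proof}
Send $m\in[\NN]^k$ to the sequence $t\mapsto|m\cap[t,\infty)|$ in $c_0$. Adjacent sets go to points at distance at most $1$, and sets $m<n$ go to points at distance $k$. Composing with a coarse embedding in $\calL$ contradicts the theorem for large $k$.
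\end{proof}

The theorem is proved at the end of the section.

\subsection{Segments}
Fix a short horocycle around $\infty$, so that a simple geodesic which enters the cusp beyond it runs straight out to $\infty$. A \emph{segment} is an initial piece of a simple geodesic ray from $\infty$. It is determined by its \emph{direction} $\theta$, a point of the horocycle, and by its length in $[0,\infty]$, measured from the horocycle. The directions of simple rays form a compact set in which the directions of loops are isolated \cite[Section 2.4]{BW}. In particular, the space of segments is compact.

Two segments \emph{cross} if their interiors meet transversally. This is an open condition. We say that $A$ \emph{precedes} $B$ along $q$ if every crossing of $q$ with $B$ comes later on $q$ than some crossing of $q$ with $A$. If $A$ and $B$ both cross $q$ and neither precedes the other, then they have the same first crossing with $q$.

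The next lemma is where planarity is used.

\begin{lemma}\label{lem:four}
Let $p,A,B,q$ be segments with distinct directions, in this cyclic order or its reverse. Suppose that $p$ crosses $B$, that $A$ crosses $q$, and that none of the pairs $\{p,q\}$, $\{p,A\}$, $\{A,B\}$ crosses. Then $A$ does not precede $B$ along $q$.
\end{lemma}

\begin{proof}
Suppose that it does. Let $p'$ and $B'$ be the initial pieces of $p$ and $B$ that end at one of their crossings. The crossings of $q$ with $B$ that lie on $B'$ are discrete in $q$, so some crossing of $q$ with $A$ comes before all of them. Let $q'$ and $A'$ be the initial pieces of $q$ and $A$ that end there.

Neither of $p',B'$ meets either of $q',A'$ transversally. Two such pieces could overlap only by being opposite ends of one loop. Each would then contain the endpoint of the other, and this would give a crossing of $A$ with $p$ or with $B$. So $p'\cup B'$ and $q'\cup A'$ are disjoint. They contain simple closed curves in the sphere which meet only at $\infty$, and which cross there because of the order of the directions. This is impossible.
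\end{proof}

\begin{lemma}\label{lem:ramsey}
Assign a segment $a(m)$ to each $m\in[\NN]^k$, so that the segments of adjacent sets do not cross. Then there are an infinite $M\subset\NN$ and a limit $w$ of the segments $a(m)$ such that $w$ crosses no $a(m)$ with $m\in[M]^k$.
\end{lemma}

\begin{proof}
By compactness and a diagonal argument, pass to an infinite set $M$ on which the limits
\[
a(n)=\lim_{s\to\infty,\ s\in M}a(n\cup\{s\})
\]
exist, successively for $|n|=k-1,\dots,0$. The segments of adjacent subsets of $M$ do not cross, whatever their sizes. Indeed, adjacency persists when we add the same large element to two sets of equal size, or one large element to the smaller of two sets.

We prove by induction on $i\le k$ that, after shrinking $M$, some $w=a(n)$ crosses no $a(m)$ with $m\in[M]^i$. For $i=1$, take $w=a(\emptyset)$. Suppose that $w$ works for $i<k$. Cut the horocycle at $\theta(w)$ to obtain a linear order on the other directions. By Ramsey's theorem we may assume that, for two subsets of $M$, the following depend only on the relative order of their elements: whether the segments cross each other or $w$, how their directions compare with each other and with $\theta(w)$, and which precedes which along $w$.

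Let $n$ and $m$ range over $[M]^i$ and $[M]^{i+1}$. There are three easy cases.
\begin{itemize}
\item If $w$ does not cross $a(m)$, keep $w$.
\item If $a(n)$ does not cross $a(m)$ when $n<m$, replace $w$ by one $a(n)$ and discard the beginning of $M$.
\item If $a(n)$ does not cross $a(m)$ when $m<n$, pass to the limit in $n$ and replace $w$ by $a(\emptyset)$.
\end{itemize}
We assume that none of these holds and derive a contradiction. Write $M=\{s_0<s_1<\cdots\}$, let $T=i+2$, and put
\[
p_t=a(s_t,\dots,s_{t+i-1}),\qquad A_t=a(s_t,\dots,s_{t+i-1},s_{t+i+1}).
\]
By adjacency, $A_t$ does not cross $A_{t+1}$, and $p_t$ crosses none of $A_{t-1},A_t,A_{t+1}$. By our assumptions, $w$ crosses every $A_t$ and no $p_t$, while $p_0$ crosses $A_T$ and $p_T$ crosses $A_0$.

It follows that neither of $p_0,p_T$ contains the other, so their directions differ. Hence the $\theta(p_t)$ avoid $\theta(w)$ and are strictly monotone, say increasing. We claim that
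\begin{equation}\label{eq:order}
\theta(p_t)<\theta(A_{t+1}),\qquad\theta(A_t)<\theta(p_{t+1}),\qquad\theta(A_t)<\theta(A_{t+1}).
\end{equation}
In each of these pairs, the last index of each $A$ can be sent to infinity without changing the relative order of the indices. In the limit the comparison becomes $\theta(p_t)<\theta(p_{t+1})$, which proves the claim.

If neither of $A_t,A_{t+1}$ preceded the other along $w$, then all the $A_t$ would pass through one point, and hence lie on one geodesic. This contradicts \eqref{eq:order}, since a geodesic has at most two directions. So there are two cases.

\emph{Case 1: $A_t$ always precedes $A_{t+1}$.} Since $p_0$ crosses $A_T$ but not $A_1$, there is a $t\ge1$ such that $p_0$ crosses $A_{t+1}$ but not $A_t$. By \eqref{eq:order}, the segments $p_0,A_t,A_{t+1},w$ contradict Lemma~\ref{lem:four}.

\emph{Case 2: $A_{t+1}$ always precedes $A_t$.} Since $p_T$ crosses $A_0$ but not $A_{T-1}$, there is a $t\le T-2$ such that $p_T$ crosses $A_t$ but not $A_{t+1}$. Now $p_T,A_{t+1},A_t,w$ contradict Lemma~\ref{lem:four}.
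\end{proof}

\subsection{From loops to segments}
Orient every loop. A \emph{unicorn} of two loops is an embedded arc made of an initial segment of each. Together with the two loops, the unicorns form a path in $\calL$. There is a constant $\kappa$ such that this path lies within $\kappa$ of every geodesic of $\calL$ between the two loops; see \cite[Proposition 4.2]{HPW}, and \cite{Bav,BW} for the loop graph.

Fix a loop $o$, and put $K=C+\kappa+2$. For each loop $x$ with $d(o,x)>K$, choose a unicorn
\[
u_x=\hat x\cup o_x\qquad\text{with}\qquad d(u_x,x)=K,
\]
where $\hat x$ and $o_x$ are initial segments of $x$ and $o$.

\begin{lemma}\label{lem:prefix}
If $d(x,y)\le C$, then $\hat x$ and $\hat y$ do not cross.
\end{lemma}

\begin{proof}
We may assume that $o_x\subset o_y$. If the segments cross, follow $\hat y$ to its first point on $\hat x$ and return along $\hat x$. This is a unicorn of $x$ and $y$. Its first part misses $o_y$, and hence $o_x$, so the unicorn can be pushed off $u_x$. Therefore $d(u_x,x)\le1+\kappa+C<K$, a contradiction.
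\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:concentration}]
Any two $k$-element sets are joined by a chain of at most $k$ adjacencies, so $f$ is bounded. By Ramsey's theorem we may assume that $d(o,f(m))=R$ is constant, and we are done unless $R>K$. We will use the following observation about loops $x,y$ at distance $R$ from $o$.
\begin{itemize}
\item[$(*)$] If $u_x$ is within distance $1$ of a unicorn of $y$ and $o$, then $d(x,y)\le2K+2\kappa+2$.
\end{itemize}
Indeed, $u_x$ is then within $\kappa+1$ of a point on a geodesic from $o$ to $y$. That point is at least $R-K-\kappa-1$ from $o$, and so at most $K+\kappa+1$ from $y$.

By Lemmas~\ref{lem:ramsey} and \ref{lem:prefix}, there are an infinite $M$ and a segment $w=\lim\hat y_l$, with each $y_l$ in the image of $f$, such that $w$ crosses no $\hat x$ with $x\in f([M]^k)$. Since loop directions are isolated, $w$ does not run along $o$. For each such $x$ there are three cases.

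\emph{Case 1: $w$ meets $o_x$.} Follow $w$ to its first point on $o_x$ and return along $o$. The resulting arc can be pushed off $u_x$. For large $l$ it is isotopic to a unicorn of $y_l$ and $o$. So $(*)$ bounds $d(x,y_l)$.

\emph{Case 2: $w$ misses $o_x$ and has finite length.} Then $w$ ends on $o$. For large $l$, the unicorn $u_{y_l}$ is isotopic to $w\cup o_w$, where $o_w\supset o_x$ is the initial segment of $o$ that ends at the endpoint of $w$. Follow $\hat x$ to its first point on $o_w$ and return along $o$. This unicorn of $x$ and $o$ can be pushed off $w\cup o_w$. Again $(*)$ bounds $d(x,y_l)$.

\emph{Case 3: $w$ misses $o_x$ and has infinite length.} Then the complete ray $w$ does not cross $u_x$, so it does not cross the geodesic loop isotopic to $u_x$.

Two loops that fall under Cases 1 and 2 are within $4K+4\kappa+4$ of each other, since one large $l$ serves for both. Suppose that $x$ and $x'$ fall under Case 3. If $w$ is a loop, then $d(u_x,u_{x'})\le2$. If not, then $w$ lies in a complementary region of the two geodesic loops. This region is not simply connected, since it would otherwise be a finite polygon with all ideal vertices at $\infty$. It therefore contains an essential loop based at $\infty$, and again $d(u_x,u_{x'})\le2$. So $d(x,x')\le2K+2$. One more application of Ramsey's theorem finishes the proof, with $C'=4K+4\kappa+4$.
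\end{proof}

\section{Universality in genus zero}\label{sec:planar}

In this section, $\Sigma\not\cong\Sigma_0$ is a broom, brush or tripod of genus zero. We regard it as the complement of its end space in a sphere.

\subsection{The pillowcase}
By Lemma~\ref{lem:room}, there is a non-isolated end $e$ outside $\{\Ga\}\cup X$. So we can cover the ends other than $e$ by disjoint closed disks $D_1,D_2,D_3,B_1,B_2,\dots$, where $D_1=S_\alpha$, $D_2=S_\beta$, the disk $D_3$ contains the rest of $X$, and the $B_j$ converge to $e$. We may assume that each $B_j$ contains an end $e_j$. Collapsing every disk to a point gives a sphere with marked points $q_1,q_2,q_3$, a point $q_4=e$, and points $p_j\to q_4$. An arc from $q_1$ to $q_2$ that avoids the other marked points determines an arc from $\alpha$ to $\beta$.

Identify this sphere with the pillowcase $S=(\RR^2/\ZZ^2)/\pm1$, with corners $q_1,\dots,q_4$. The matrix $A=\left(\begin{smallmatrix}5&2\\2&1\end{smallmatrix}\right)$ acts on $S$ and fixes each corner. Use horizontal and vertical coordinates in which $A(h,v)=(h/\lambda,\lambda v)$, with $\lambda>1$. The form $hv$ is a multiple of an integral form with no rational zeros. So there is a $c>0$ such that
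\begin{equation}\label{eq:dioph}
|hv|\ge c\quad\text{for every nonzero vector $(h,v)$ of the lattice $\tfrac12\ZZ^2$.}
\end{equation}
We may choose the identification so that the $p_j$ lie on distinct horizontal leaves $\ell_j$ containing no corner. Parametrize $\ell_j$ by arc length, with $\ell_j(0)=p_j$.

For $u\in\calB$, let $\phi_u$ be the result of an isotopy that slides each $p_j$ along its leaf to $\ell_j(u_j)$. Only finitely many points move, and their tracks are disjoint. Fix a straight arc $w$ from $q_1$ to $q_2$, and define
\[
f(u,n)=P_x,\qquad x=\phi_u^{-1}(A^nw).
\]
Here $A^nw$ is pushed very slightly off any point $\ell_j(u_j)$ that lies on it.

\subsection{The upper bound}

\begin{lemma}\label{lem:planarupper}
The map $f$ satisfies (a) and (b) of Lemma~\ref{lem:criterion}.
\end{lemma}

\begin{proof}
The number of intersections of $A^nw$ with $A^{n+1}w$ does not depend on $n$, which gives (a).

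For (b), take a short vertical segment missing $w$ and the corners. Follow the horizontal separatrices from $q_1$ and $q_2$ until each first meets it. This gives an embedded arc from $q_1$ to $q_2$ with two horizontal parts and one vertical part. Thicken the vertical part to a rectangle $R$ of width $3\eps$ which misses $w$ and the corners, and which meets the horizontal parts only in its top and bottom.

Suppose that $\|u-u'\|\le\eps\lambda^{-n}$, and consider the horizontal tracks from $\ell_j(u_j)$ to $\ell_j(u'_j)$. They avoid the separatrices, and only finitely many of them meet $A^nR$. A horizontal line across $A^nR$ meets at most one track and is longer than it. So we can apply $A^n$ to our arc and reroute its vertical part inside $A^nR$ to obtain an arc $y$ that misses every track. Then $\phi_u^{-1}(y)$ and $\phi_{u'}^{-1}(y)$ are isotopic. The arc $y$ meets $A^nw$ only in its horizontal parts, and so a bounded number of times. Hence $f(u,n)$ and $f(u',n)$ are a bounded distance apart.
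\end{proof}

\subsection{The lower bound}
Fix $j$. Let $\calA_j$ be the graph of isotopy classes of simple arcs in the sphere with marked points $q_1,\dots,q_4,p_j$ that join two different points of $\{q_1,q_2,q_3\}$. Its edges join arcs with disjoint interiors.

Take a line in $\Sigma$ whose two ends lie in different disks $D_i$, in minimal position with the curves $\partial D_i$. Some subarc joins two different disks and otherwise avoids all three. Collapse the $D_i$, and forget all the remaining ends except $e$ and $e_j$. The subarc becomes a vertex of $\calA_j$, which we call a \emph{trace} of the line. Traces of one line, or of disjoint lines, are equal or adjacent. For $Q\in\calP(\Sigma)$, let $\pi_j(Q)$ be the set of traces of lines adapted to $Q$.

\begin{lemma}\label{lem:trace}
The map $\pi_j\colon\calP(\Sigma)\to\calA_j$ is coarsely Lipschitz, with constants independent of $j$.
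\end{lemma}

\begin{proof}
By Theorem~\ref{thm:BV}(3), it suffices to bound the diameter of $\pi_j(Q)$. Let $S_1\ni\Ga$, $S_2$ and $S_3$ be the sides of $Q$. Two adapted lines that agree outside $S_1$ are both disjoint from a line outside $S_1$ that joins $X\cap D_2$ to $X\cap D_3$. Two adapted lines that end in $S_2$ and agree outside $S_2$ are both disjoint from an adapted line ending in $S_3$. Every adapted line ending in $S_3$ is disjoint from one ending in $S_2$. Finally, $Q$ contains only one isotopy class of simple arc between two given cuffs. So any two adapted lines are joined by a chain of bounded length in which consecutive lines are disjoint and every line has a trace.
\end{proof}

\begin{lemma}\label{lem:H2}
There is a map $F_j$ from $\calA_j$ to the upper half-plane $\HH^2$ which is coarsely Lipschitz and sends $\phi_u^{-1}(A^nw)$ to within bounded distance of $u_j+i\lambda^{-n}$. The constants do not depend on $j$.
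\end{lemma}

\begin{proof}
Let $\widetilde S$ be the universal cover of $S$ minus its corners. Fix a lift $\tilde\ell$ of $\ell_j$, and identify it with $\RR$. After forgetting $p_j$, an arc $x\in\calA_j$ can be straightened by an ambient isotopy. Let $(h,v)$ be the vector of the straight arc, and let $z\in\widetilde S$ be the point to which the lifted isotopy carries $\tilde\ell(0)$.

The lifts of the straight arc that cross $\tilde\ell$ cut $\widetilde S$ into a row of slabs. Let $I(x)\subset\RR$ be the closed interval in which the slab containing $z$ meets $\tilde\ell$. On the torus, the straight arc becomes a closed geodesic, which horizontal lines meet at intervals of $\mathrm{const}/|v|$. Put $y(x)=|h/v|^{1/2}$. By \eqref{eq:dioph}, the length of $I(x)$ is at most a constant times $y(x)$. Define $F_j(x)=s+iy(x)$ for any $s\in I(x)$.

Let $x$ and $x'$ be adjacent. On the torus their straight representatives coincide or meet in at most four points, so $hv'-h'v$ is bounded. Thus $|hv'|$ and $|h'v|$ differ by a bounded amount, and their product is at least $c^2$. Their ratio $y(x)^2/y(x')^2$ is therefore bounded above and below.

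If $x$ and $x'$ have different straight representatives, straighten them simultaneously. Their lifts are then disjoint, so the two slabs containing $z$ overlap along $\tilde\ell$. If they have the same one, the two slabs are equal or consecutive. In both cases $I(x)$ meets $I(x')$. So $F_j(x)$ and $F_j(x')$ are a bounded distance apart.

For $x=\phi_u^{-1}(A^nw)$, the isotopy that defines $\phi_u$ straightens $x$. So $u_j\in I(x)$ and $y(x)=\lambda^{-n}y(w)$.
\end{proof}

\begin{proposition}\label{prop:planar}
If $\Sigma\not\cong\Sigma_0$ is a broom, brush or tripod of genus zero, then $\Map(\Sigma)$ is universal.
\end{proposition}

\begin{proof}
Given $u$ and $u'$, choose $j$ with $|u_j-u'_j|=\|u-u'\|$. The arc $\phi_u^{-1}(A^nw)$ belongs to $\pi_j(f(u,n))$, and likewise for $(u',n')$. Up to an additive constant, the distance in $\HH^2$ between $u_j+i\lambda^{-n}$ and $u'_j+i\lambda^{-n'}$ is the left side of (c) in Lemma~\ref{lem:criterion}. So Lemmas~\ref{lem:trace} and \ref{lem:H2} give (c), and Lemma~\ref{lem:planarupper} gives (a) and (b).
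\end{proof}

\section{A family of non-crossing polygons}\label{sec:polygons}

This section is purely combinatorial. To each $u\in\calB$ and $n\ge1$ we attach a subset $E_n(u)$ of a linearly ordered set, which we think of as the vertices of a polygon. Put
\[
h_n=100^{-n},\qquad\mu_n=h_n/10.
\]
For $r\in\RR$, we write $u+r$ for the sequence with entries $u_j+r$.

\subsection{Addresses}
A \emph{block} is a sequence of integers $(J;x_1,\dots,x_J)$ with $J\ge1$. An \emph{address} of level $n$ is an integer $\eta$ followed by $n$ blocks. Its \emph{parent} is obtained by deleting the last block. Its \emph{position} $v(x)\in\calB$ is obtained from the entries $x_1,\dots,x_J$ of the last block by multiplying by $h_n$, truncating to $[0,1]$, and appending zeros.

We order the addresses of level $n$ as in a reflected Gray code. Pad every block with infinitely many zeros, and find the first place where two addresses differ. Compare the entries there in the usual order if the sum of the earlier entries is even, and in the opposite order if it is odd. The words \emph{left}, \emph{right}, \emph{first} and \emph{last} refer to this order. It refines the order on parents, and it is invariant under $\eta\mapsto\eta+2$.

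To each place in the $t$-th block we attach a non-decreasing function $g$ of a sequence $v$:
\[
g(v)=2+\max\big(\{0\}\cup\{j:v_j\ge h_t/2\}\big)\ \text{ for $J$},\qquad g(v)=\max\big(0,\lfloor v_j/h_t\rfloor\big)\ \text{ for $x_j$}.
\]
For $u\in\calB$ and $n\ge t$, the \emph{short} and \emph{long} intervals of this place are the finite intervals
\[
[\,g(u-\mu_n),\ g(u+\mu_n)\,]\qquad\text{and}\qquad[\,g(u-2\mu_n)-1,\ g(u+2\mu_n)+1\,].
\]
We record two facts.
\begin{itemize}
\item[(I)] If $\|u-u'\|\le\mu_n$, then each short interval of $u$ lies in the interior of the corresponding long interval of $u'$.
\item[(II)] If $J$ lies in its long interval and $j>J$, then $u_j<h_t/2+2\mu_n$. Hence the short interval for the place of $x_j$ is $\{0\}$.
\end{itemize}

Let $E_n(u)$ be the set of addresses of level $n$ built as follows. Choose $\eta$ freely, and then choose each entry in turn from an interval called its \emph{window}. A sequence built so far is a \emph{node}. It is \emph{right-extreme} if its last entry is the right end of its window. The right end of the next window is that of the short interval if the node is right-extreme, and that of the long interval otherwise. Left-extreme nodes and left ends are defined in the same way. The node consisting of $\eta$ alone is not extreme.

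The set $E_n(u)$ is invariant under $\eta\mapsto\eta+2$, with finite quotient. Let $c_n(u)$ be the address with $\eta=0$ whose other entries are the values $g(u)$. By (I), it lies in $E_n(u)$. It is the parent of $c_{n+1}(u)$.

\begin{lemma}\label{lem:basic}
Let $x\in E_n(u)$. Then $\|v(x)-u\|\le3h_n$. If $n\ge2$ and $\|u-u'\|\le9h_n$, then the parent of $x$ lies in $E_{n-1}(u')$.
\end{lemma}

\begin{proof}
The first claim follows from the definition of the long intervals and from (II). For the second, note that $9h_n\le\mu_{n-1}-\mu_n$. So each short or long interval for $(u,n)$ lies in the corresponding one for $(u',n-1)$. By induction along $x$, each window for $(u,n)$ lies in the window for $(u',n-1)$, and a node that is right- or left-extreme for the latter is so for the former.
\end{proof}

\subsection{Sides do not cross}
A \emph{side} of $E_n(u)$ is a pair of consecutive elements.

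\begin{lemma}\label{lem:noncrossing}
Let $\|u-u'\|\le\mu_n$, and let $y<y'$ be a side of $E_n(u)$. If some element of $E_n(u')$ lies strictly between $y$ and $y'$, then $y$ and $y'$ belong to $E_n(u')$. Consequently, no side of $E_n(u)$ is linked with a side of $E_n(u')$.
\end{lemma}

\begin{proof}
We first prove three claims about a node $p$ common to $u$ and $u'$. Each also holds with left and right exchanged, and with $u$ and $u'$ exchanged.

\emph{Claim 1: $p$ is not right-extreme for $u$ and left-extreme for $u'$. Moreover, at $p$ the right end of the window of $u$ lies strictly to the right of the left end of the window of $u'$.} The first statement says that these two ends do not both come from short intervals, so it implies the second by (I). The second implies the first for the nodes that extend $p$ by one entry. The claim follows by induction.

\emph{Claim 2: if $p$ is right-extreme for $u$ but not for $u'$, then the last extension of $p$ in $E_n(u)$ lies in $E_n(u')$.} All remaining entries of that address are ends of short intervals of $u$. By Claim 1, $p$ is not extreme for $u'$. So (I) shows, one entry at a time, that these entries are interior to the windows of $u'$.

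\emph{Claim 3: of the last extensions of $p$ in $E_n(u)$ and in $E_n(u')$, the smaller belongs to both sets.} If the two windows at $p$ have the same right end, append it to $p$ and use induction on the rest of the address. Otherwise, say that the right end for $u$ lies further left. By Claim 1 it is interior to the window of $u'$. Append it to $p$ and apply Claim 2.

Now let $y$ and $y'$ first differ just after the node $p$, where they have consecutive entries $l$ and $l'$. Then $y$ is the last extension of $pl$ in $E_n(u)$, and $y'$ is the first extension of $pl'$. By symmetry, we may assume that the given element of $E_n(u')$ extends $pl$. So the last extension $z$ of $pl$ in $E_n(u')$ satisfies $y<z$, and $y\in E_n(u')$ by Claim 3.

The node $pl$ is not right-extreme for $u$. Hence it is not right-extreme for $u'$, since Claim 2 would then give $z\in E_n(u)$. So $pl'$ is also a node for $u'$. Let $z'$ be its first extension in $E_n(u')$.

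Changing $l$ to $l'$ reverses the order at every later place. After $l$, the address $y$ takes the right end of a long interval, and from then on the right ends of short intervals. After $l'$, the address $y'$ takes the corresponding left ends, which are the same integers. If $l$ and $l'$ are values of $J$, then one block has an extra entry, and this entry is $0$ by (II). So the padded addresses $y$ and $y'$ differ only at this one place. The same is true of $z$ and $z'$. Thus $y<z$ implies $z'<y'$, and Claim 3 gives $y'\in E_n(u')$.
\end{proof}

Call two addresses $x,x'$ of level $n$ \emph{close} if $x\in E_n(u)$ and $x'\in E_n(u')$ for some $u,u'$ with $\|u-u'\|\le\mu_n$. For $x\in E_n(u)$ with $n\ge2$, the \emph{polygon of $x$} is $E_{n-1}(v(x))$.

\begin{corollary}\label{cor:close}
Let $x$ and $x'$ be close addresses of level $n\ge2$. Then the sides of their polygons are unlinked, all the elements of the two polygons are pairwise close, and each polygon contains the parents of both $x$ and $x'$.
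\end{corollary}

\begin{proof}
By Lemma~\ref{lem:basic}, $\|v(x)-v(x')\|\le6h_n+\mu_n\le\mu_{n-1}$. Also $v(x)$ and $v(x')$ are within $4h_n$ of both $u$ and $u'$. Apply Lemmas~\ref{lem:basic} and \ref{lem:noncrossing}.
\end{proof}

\section{Universality in infinite genus}\label{sec:genus}

In this section, $\Sigma$ is a broom, brush or tripod of infinite genus. By Lemma~\ref{lem:room}, we can choose $\alpha$ and $\beta$ so that the region between them has infinite genus.

\subsection{A ribbon graph}
We use only addresses that lie in some $E_n(u)$, and we take two copies of each, one for $\alpha$ and one for $\beta$. We build a countable ribbon graph with two annular vertices, which are collars of $\alpha$ and $\beta$. It also has a disk vertex for each address modulo $\eta\mapsto\eta+2$. At the same time we build a reduced edge path $z_x$ from the appropriate annulus to each vertex $x$.

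If $x$ has level $1$, then $z_x=\sigma_x$ is a single edge. These edges are attached around each annulus in the order of their addresses. For every level, the addresses with all values of $\eta$ then index the lifts of the paths $z_x$ that start on a fixed lift of the annulus. A side $y<y'$ determines the reduced path between the endpoints of the corresponding lifts of $z_y$ and $z_{y'}$. We also call this path, and its projection, a side.

Let $x$ have level $n\ge2$ and parent $y$. List the sides of the polygon of $x$, modulo translation, first in the copy for $\alpha$ and then in the copy for $\beta$. The path $\sigma_x$ starts at the vertex $y$, runs through this list three times, and ends at the vertex $x$. It gets from $y$ to the first side, from each side to the next, and from the last side to $x$ along new edges, each used only once. Put
\[
z_x=z_y\,\sigma_x.
\]
We say that the new edges \emph{belong} to $x$. Let $e_x$ be the last edge of $z_x$. Finally, join the two copies of each vertex $x$ by an edge, the \emph{link} of $x$.

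It remains to order the edges at a vertex $y$. Every edge end at $y$ other than $e_y$ continues a strand that arrives along $e_y$. We order these ends, from left to right, as the strands would arrive if they did not cross:
\begin{enumerate}
\item the occurrences of sides $y'<y$, by decreasing $y'$;
\item the link of $y$, and then the first edges of $\sigma_x$ for the children $x$ of $y$, in the order of $x$;
\item the occurrences of sides $y<y'$, by decreasing $y'$.
\end{enumerate}
Different occurrences of one side are nested according to a fixed enumeration, the same at both ends.

We embed the thickened graph in $\Sigma$, between $\alpha$ and $\beta$, one edge at a time. At every stage the complement in that region is connected and has infinite genus. So the next band can be attached at the prescribed places along a non-separating arc, and this preserves both properties.

For $x=c_n(u)$, let $\zeta(u,n)$ be the path from $\alpha$ to $\beta$ that follows $z_x$, crosses the link of $x$, and follows the other copy of $z_x$ backwards. The next lemma shows that it is a simple arc. Define $f(u,n)=P_{\zeta(u,n)}$.

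\subsection{The upper bound}

\begin{lemma}\label{lem:disjoint}
For a finite set of pairwise close addresses $x$ of level $n$, taken in both copies, the paths $z_x$ can be drawn as disjoint simple arcs that leave each annulus in the order of their addresses. The map $f$ satisfies (a) and (b) of Lemma~\ref{lem:criterion}, with $\lambda=100$.
\end{lemma}

\begin{proof}
The first claim is clear for $n=1$. Let $n\ge2$. By Corollary~\ref{cor:close} and induction, we can draw the paths $z_y$ disjointly for all $y$ in the polygons of the given addresses. A thin neighborhood of these arcs and the two collars consists of two annuli, and the vertices $y$ are attached around their outer boundaries in order.

In these annuli, draw each occurrence of a side as a chord, and draw the initial part of each $z_x$ as a radial strand to its parent. By Corollary~\ref{cor:close}, the chords are unlinked and no chord passes over a parent. So all of these strands can be drawn disjointly. They arrive at each vertex $y$ in the order of the edges that continue them, and those edges are all distinct. This proves the first claim.

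If $\|u-u'\|\le\mu_n$, then $c_n(u)$ and $c_n(u')$ are close. So $\zeta(u,n)$ and $\zeta(u',n)$ are equal or disjoint. In the drawing of $\zeta(u,n+1)$, we can add one more radial strand in each annulus, ending at the link of the parent $c_n(u)$. So $\zeta(u,n)$ and $\zeta(u,n+1)$ are disjoint. Now apply Theorem~\ref{thm:BV}(4).
\end{proof}

\subsection{The lower bound}
Fix $(u,N)$ and $(u',N')$. Let $W$ be the thickening of a finite connected subgraph that contains $\zeta(u,N)$ and $\zeta(u',N')$. If $z_x$ lies in $W$, then so does $z_y$ for every $y$ in the polygon of $x$. Enlarge $W$ so that the co-cores of its edges are essential and pairwise non-isotopic. Choose a complete hyperbolic metric on $\Sigma$ in which $\partial W$ is geodesic, and realize the co-cores as geodesic arcs. No component of $\Sigma\ssm W$ has compact closure, so $H_1(W)$ injects into $H_1(\Sigma)$.

Let $\widetilde W\subset\HH^2$ be a component of the preimage of $W$. It is convex, and each lifted co-core separates it. A closed geodesic \emph{follows} a reduced edge path if one of its lifts crosses, in order and inside $\widetilde W$, the co-cores crossed by a lift of the path. A vertex $Q$ of $\calP(\Sigma)$ follows the path if one of its geodesic boundary curves does.

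\begin{lemma}\label{lem:nesting}
Let $x$ have level $n\ge2$, with $z_x$ in $W$. If $Q$ follows $\sigma_x$ and $Q'$ is adjacent to $Q$, then $Q'$ follows $\sigma_y$ for some $y$ in one of the two copies of the polygon of $x$.
\end{lemma}

\begin{proof}
Let $\gamma\subset\partial Q$ follow $\sigma_x$. A side that ends at $y$ contains $\sigma_y$ or its reverse, so we are done if $\gamma\subset\partial Q'$. Otherwise $\partial Q'$ meets $\gamma$ at most twice. The part of $\gamma$ that follows $\sigma_x$ is an embedded arc, since it crosses the first co-core only once. So one of the three runs through the list of sides gives a subarc $\tau\subset\gamma$ disjoint from $\partial Q'$.

Fix a lift $\tilde\alpha\subset\partial\widetilde W$ of $\alpha$. For $y$ in the polygon of $x$, let $\tilde e_y$ be the last co-core crossed by the corresponding lift of $z_y$. For each side $y<y'$, a lift of $\tau$ contains a strand from $\tilde e_y$ to $\tilde e_{y'}$. Join consecutive strands along these co-cores. This gives an embedded periodic line, which together with $\tilde\alpha$ bounds a closed strip $\Omega_\alpha\subset\widetilde W$. Define $\Omega_\beta$ in the same way. Let $Z\subset\Sigma$ be the union of $\tau$ with the images of the two strips. Then $Z\ssm(\alpha\cup\beta)$ is connected and contains one-sided collars of $\alpha$ and $\beta$.

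We claim that some curve of $\partial Q'$ other than $\alpha$ and $\beta$ meets $Z$. If not, then $Z\ssm(\alpha\cup\beta)$ lies in $Q'$ or in a side of $Q'$.

Suppose that it lies in $Q'$. At least three of the edges belonging to $x$ are used by $\tau$ to pass between two sides in the copy for $\alpha$. Each such passage closes up through the image of $\Omega_\alpha$ to a loop which crosses that edge once and crosses no other edge belonging to $x$. These loops are independent in $H_1(\Sigma)$. This is impossible in a pair of pants.

Suppose that it lies in a side of $Q'$. The complement of that side is connected and misses the two collars. So it lies in $S_\alpha$, in $S_\beta$, or between them. By Theorem~\ref{thm:BV}(1), it contains either all of $X$, or both $\Ga$ and a point of $X$. None of the three regions does. This proves the claim.

The curve given by the claim misses $\tau$, so one of its lifts enters a strip, say $\Omega_\alpha$. That lift is not asymptotic to $\tilde\alpha$, so it leaves the strip in both directions. It cannot leave through a strand of $\tau$, and it cannot meet the same geodesic twice. So it contains a segment in $\widetilde W$ that joins some $\tilde e_y$ to $\tilde\alpha$ or to another $\tilde e_{y'}$. The lift of $z_{y'}$ does not use the lifted first edge of $\sigma_y$. Hence, in either case, all the co-cores along the lift of $\sigma_y$ separate the ends of this segment. So $Q'$ follows $\sigma_y$.
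\end{proof}

\begin{proposition}\label{prop:genus}
If $\Sigma$ is a broom, brush or tripod of infinite genus, then $\Map(\Sigma)$ is universal.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:disjoint}, it remains to check (c) of Lemma~\ref{lem:criterion}. Say that an address $y$ of level $t$ \emph{descends} from $(u,N)$ if it is reached from $c_N(u)$ by repeatedly passing to an element of the polygon. Summing the estimate of Lemma~\ref{lem:basic} gives
\begin{equation}\label{eq:descend}
t\le N\qquad\text{and}\qquad\|v(y)-u\|\le4h_t.
\end{equation}
Apart from its link, every edge of $\zeta(u,N)$ belongs to an address that descends from $(u,N)$.

Let $N\ge N'$, let $L=d(f(u,N),f(u',N'))$, and let $\rho$ be the left side of (c). If $L\ge N$, then $\rho\le2L\log100+2\log2$.

Suppose that $L<N$. The vertex $f(u,N)$ follows $\sigma_{c_N(u)}$. Apply Lemma~\ref{lem:nesting} along a geodesic of $\calP(\Sigma)$. We find that $f(u',N')$ follows $\sigma_y$, for some $y$ of level $N-L$ that descends from $(u,N)$. But the boundary of $f(u',N')$ crosses only the co-cores of edges of $\zeta(u',N')$. So $y$ also descends from $(u',N')$. By \eqref{eq:descend}, $h_{N'}\le h_{N-L}$ and $\|u-u'\|\le8h_{N-L}$. Therefore
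\[
\rho\le2N\log100+2\log(9h_{N-L})=2L\log100+2\log9.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

In this section we combine the three cases. We need one more observation.

\begin{lemma}\label{lem:coarse}
Every separable metric space embeds coarsely in every universal space.
\end{lemma}

\begin{proof}
By \cite{Aha}, it suffices to embed $c_0$. This space is quasi-isometric to the countable graph of finitely supported integer sequences, with edges at sup distance one. The graph embeds coarsely in its combinatorial horoball, which is a countable hyperbolic graph \cite[Section 3]{GM}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:BV}, $\Sigma$ is a broom, brush or tripod, and so has genus zero or infinite genus. If $\Sigma\not\cong\Sigma_0$, then $\Map(\Sigma)$ is universal by Proposition~\ref{prop:planar} or Proposition~\ref{prop:genus}. By Lemma~\ref{lem:coarse} and Corollary~\ref{cor:c0}, no universal space embeds coarsely in $\Map(\Sigma_0)$. In particular, $\Map(\Sigma_0)$ is not universal.
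\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Each hyperbolic group in question is quasi-isometric to the countable graph $\calP(\Sigma)$, and so embeds quasi-isometrically in every universal space. With Theorem~\ref{thm:main}, this gives (1). A geodesic space that embeds quasi-isometrically in a hyperbolic one is hyperbolic, so (2) follows from (1). Part (3) follows from Lemma~\ref{lem:coarse} and Kalton's theorem \cite{Kal} that $c_0$ embeds coarsely in no reflexive Banach space.
\end{proof}

\end{document}
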